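\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}
\newcommand\vf{\mathrm{VF}}
\newcommand\fodd{\mathcal{F}_{\mathrm{odd}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Erd\H{o}s-P\'osa bound 4\\ for odd cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puhlmann and Schlomberg proved that a planar graph with at most $\nu$ vertex-disjoint odd cycles can be made bipartite by deleting at most $4\nu$ vertices.
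Their proof relies on a theorem of Kr\'al', Sereni and Stacho that is derived from linear programming duality for $T$-joins.
We give a short, self-contained proof that needs only parity, the Jordan curve theorem and Euler's formula.
It deletes the vertices of all odd faces at once and applies induction.
\end{abstract}

\section{Introduction}

An \emph{odd cycle packing} in a graph $G$ is a set of pairwise vertex-disjoint odd cycles, and an \emph{odd cycle transversal} is a set of vertices whose deletion leaves a bipartite graph.
We write $\nu(G)$ for the largest size of a packing and $\tau(G)$ for the smallest size of a transversal.
No vertex lies on two cycles of a packing, so $\nu(G) \le \tau(G)$.

Inequalities in the other direction are named after Erd\H{o}s and P\'osa~\cite{ErdP65}, who proved one for the family of all cycles.
For odd cycles, Reed~\cite{Ree99} showed that $\tau$ is bounded by a function of $\nu$ in planar graphs, but not in general graphs.
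The planar bound was brought down to $10\nu$ by Fiorini, Hardy, Reed and Vetta~\cite{FioHRV07}, to $6\nu$ by Kr\'al', Sereni and Stacho~\cite{KraSS12}, and to $4\nu$ by Puhlmann and Schlomberg~\cite{PuhS25}.
The graph $K_4$ shows that the factor cannot be smaller than~$2$.
We give a simpler proof of the theorem of Puhlmann and Schlomberg, in the following form:

\begin{theorem}\label{thm:main}
Every planar graph $G$ satisfies $\tau(G) \le 4\nu(G)$.
If $G$ is not bipartite, then $\tau(G) \le 4\nu(G) - 2$.
\end{theorem}

Like the proof in~\cite{PuhS25}, ours yields a polynomial-time algorithm that finds a packing and a transversal within this ratio.

Smaller factors are known for two related problems in planar graphs.
The factor is at most $3$ if all cycles are considered~\cite{CheFS12,MaYZ13}, and it is exactly $2$ for the edge version of the odd cycle problem~\cite{KraV04}.

\medskip

Section~\ref{sec:prelim} translates transversals into a parity condition on faces.
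Section~\ref{sec:main} compares our approach with the earlier ones and derives Theorem~\ref{thm:main} from two lemmata on plane graphs, which are proved in Section~\ref{sec:clouds}.

\section{Preliminaries}\label{sec:prelim}

The material in this section is known~\cite{FioHRV07,KraSS12,PuhS25}, and our notation follows~\cite{PuhS25}.
From now on $G$ is embedded in the plane, $\cF(G)$ is its set of faces, and $V(F)$ is the set of vertices on the boundary of a face $F$.
A set is \emph{even} if its cardinality is even.
The \emph{sum} of sets is their symmetric difference $\oplus$.

For $\cF \subseteq \cF(G)$, let $\partial\cF$ be the set of edges that have a face of $\cF$ on exactly one side.
A face $F$ is \emph{odd} if $|\partial\{F\}|$ is odd, and $\fodd$ is the set of odd faces.
Since $\partial\cF = \bigoplus_{F \in \cF}\partial\{F\}$, we have
\begin{equation}\label{eq:parity}
 |\partial\cF| \equiv |\cF \cap \fodd| \pmod 2 .
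\end{equation}
Going once around a vertex, we enter $\cF$ as often as we leave it.
So all degrees in $\partial\cF$ are even, and $\partial\cF$ decomposes into cycles.
If $|\partial\cF|$ is odd, one of these cycles is odd.
In particular, the boundary of every odd face contains an odd cycle.

\begin{definition}[$\cF$-transversal]
The \emph{vertex-face incidence graph} $\vf(G)$ is the plane bipartite graph on $\cF(G) \cup V(G)$ obtained by placing a node in each face $F$ and joining it, within $F$, to each vertex of $V(F)$ by one edge.
For an even set $\cF \subseteq \cF(G)$, an \emph{$\cF$-transversal} is a set $T \subseteq V(G)$ such that $\cF$ has even intersection with every component of $\vf(G)[\cF(G) \cup T]$.
The smallest size of such a set is denoted by $\tau(\cF)$.
\end{definition}

Enlarging $T$ only merges components, so a superset of an $\cF$-transversal is again one.
Hence the union of an $\cF$-transversal and an $\cF'$-transversal is an $(\cF \oplus \cF')$-transversal, and
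\begin{equation}\label{eq:sum}
 \tau(\cF \oplus \cF') \le \tau(\cF) + \tau(\cF').
\end{equation}
The set $\fodd$ is even, by~\eqref{eq:parity} applied to $\cF(G)$.

\begin{proposition}\label{prop:parity}
The odd cycle transversals of $G$ are exactly the $\fodd$-transversals.
\end{proposition}
\begin{proof}
Let $T \subseteq V(G)$ and $H := \vf(G)[\cF(G) \cup T]$.
Suppose that the set $\cF$ of faces in some component of $H$ contains an odd number of odd faces.
By~\eqref{eq:parity}, $\partial\cF$ contains an odd cycle.
This cycle avoids $T$, because either all or none of the faces at a vertex of $T$ belong to $\cF$.

Conversely, let $C$ be an odd cycle of $G - T$.
By~\eqref{eq:parity}, the number of odd faces inside $C$ is odd.
No component of $H$ has faces on both sides of $C$, so some component contains an odd number of odd faces.
\end{proof}

\begin{definition}[Clouds]
Two faces \emph{meet} if they have a common vertex.
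A nonempty set $\cW$ of faces is \emph{connected} if the graph on $\cW$ defined by this relation is connected, and the \emph{components} of a set of faces are its maximal connected subsets.
The components of $\fodd$ are the \emph{clouds} of $G$.
We write $\nu(\cW)$ for the largest number of faces in $\cW$ no two of which meet.
\end{definition}

If two distinct faces $F$ and $F'$ meet, then any common vertex shows that $\tau(\{F,F'\}) \le 1$.

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{High-level outline}

The proofs in~\cite{KraSS12} and~\cite{PuhS25} first turn the clouds into single ``deadly'' faces.
They then need a theorem from~\cite{KraSS12} on odd cycles that avoid all deadly faces, which is proved by an induction over optimum dual solutions of the $T$-join problem.
To reach the factor $4$, the proof in~\cite{PuhS25} also merges faces by splitting vertices, and it strengthens the statement to one about special faces and special packings.

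We need none of these steps.
We delete all vertices of odd faces and take a transversal of the remaining graph by induction.
To extend it to $G$, we pay two vertices for each edge of a forest on the clouds, after which only an even subset of each cloud is left to handle (Lemma~\ref{lem:peel}).
Treating all odd faces simultaneously and counting along a forest is in the spirit of the primal-dual method of Goemans and Williamson~\cite{GoeW95,GoeW98}.

An even subset of a cloud $\cW$ costs at most $4\nu(\cW) - 2$ vertices (Lemma~\ref{lem:cloud}).
To see this, we greedily remove a face together with its neighbours, as in~\cite{KraSS12}.
This plain deletion suffices because a suitable neighbourhood costs only three vertices (Lemma~\ref{lem:three}), where the corresponding lemma of~\cite{PuhS25} allows four.

\subsection{Detailed proof}

\begin{lemma}\label{lem:peel}
Let $\cW_1, \dots, \cW_c$ be the clouds of $G$, where $c \ge 1$, and let $X$ be the set of vertices that lie on odd faces.
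There are even sets $\cF_j \subseteq \cW_j$ such that
\[ \tau(G) \le \tau(G - X) + 2(c-1) + \sum_{j=1}^c \tau(\cF_j). \]
\end{lemma}
\begin{proof}
Let $Y$ be a minimum odd cycle transversal of $G - X$.
Call a pair $P$ of odd faces of $G$ \emph{short} if $Y$ can be extended to a $P$-transversal by adding at most two vertices.

We claim that $\fodd$ is a sum of short pairs.
The set $X \cup Y$ is an odd cycle transversal of $G$.
By Proposition~\ref{prop:parity}, we can therefore partition $\fodd$ into pairs $\{F,F'\}$ that are each joined by a path in $\vf(G)[\cF(G) \cup X \cup Y]$.
Let $x_1, \dots, x_k$ be the vertices of $X$ on such a path, in order from $F$ to $F'$.
Choose an odd face $F_i$ containing $x_i$, and set $F_0 := F$ and $F_{k+1} := F'$.
Following the path, we get from $F_i$ to $F_{i+1}$ using only faces, vertices of $Y$, and at most two vertices of $X$.
So each set $\{F_i\} \oplus \{F_{i+1}\}$ is empty or a short pair.
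These sets sum to $\{F,F'\}$, which proves the claim.

Now choose an inclusion-wise minimal set $\cP$ of short pairs such that
\[ \cF := \fodd \oplus \bigoplus_{P \in \cP} P \]
has even intersection $\cF_j := \cF \cap \cW_j$ with every cloud.
Such a set exists, since by the claim we can even achieve $\cF = \emptyset$.
View each $P \in \cP$ as an edge between the clouds of its two faces.
If some of these edges formed a cycle (possibly a loop or two parallel edges), their sum would have even intersection with every cloud, and we could drop them from $\cP$.
So they form a forest, and $|\cP| \le c-1$.

The set $\fodd$ is the sum of the pairs in $\cP$ and the sets $\cF_j$.
Hence we obtain an $\fodd$-transversal from $Y$ by adding at most two vertices for each $P \in \cP$ and a minimum $\cF_j$-transversal for each $j$.
By Proposition~\ref{prop:parity}, it is an odd cycle transversal of $G$.
\end{proof}

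To bound $\tau(\cF_j)$ we use two lemmata, both proved in Section~\ref{sec:clouds}.
The statement of the first is due to Puhlmann and Schlomberg~\cite{PuhS25}.

\begin{restatable}{lemma}{lemtwo}\label{lem:two}
If the faces of an even set $\cF$ meet pairwise, then $\tau(\cF) \le 2$.
\end{restatable}

\begin{restatable}{lemma}{lemthree}\label{lem:three}
Every connected set $\cW$ of at least three faces contains a face $F$ such that $\tau(\cF) \le 3$ for every even set $\cF \subseteq \cW$ whose faces all meet $F$. (The set $\cF$ may contain $F$.)
\end{restatable}

\begin{lemma}\label{lem:cloud}
If $\cW$ is a connected set of faces and $\cF \subseteq \cW$ is even, then $\tau(\cF) \le 4\nu(\cW) - 2$.
\end{lemma}
\begin{proof}
We use induction on $|\cW|$.
Lemma~\ref{lem:two} covers the case $\nu(\cW) = 1$, so let $\nu(\cW) \ge 2$.
As $\cW$ is connected, it has at least three faces.
Take $F$ from Lemma~\ref{lem:three}, and let $\cN$ consist of $F$ and all faces of $\cW$ that meet it.
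Let $\cW_1, \dots, \cW_r$ be the components of $\cW \setminus \cN$.
If $r = 0$, then $\tau(\cF) \le 3 \le 4\nu(\cW) - 2$, so assume $r \ge 1$.

Since $\cW$ is connected, each $\cW_j$ contains a face that meets a face of $\cN$.
Add this pair of faces to $\cF$ (modulo~$2$) whenever $|\cF \cap \cW_j|$ is odd.
The resulting even set has even intersection with every $\cW_j$, and thus also with $\cN$.
Moreover, $\sum_j \nu(\cW_j) \le \nu(\cW) - 1$, because faces in different components do not meet each other or $F$.
By~\eqref{eq:sum}, Lemma~\ref{lem:three} and induction,
\[ \tau(\cF) \le r + 3 + \sum_{j=1}^r \bigl(4\nu(\cW_j) - 2\bigr) \le 4\nu(\cW) - 1 - r \le 4\nu(\cW) - 2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|V(G)|$.
If $G$ has no odd face, it is bipartite by Proposition~\ref{prop:parity}, and there is nothing to prove.
Otherwise, let $\cW_1, \dots, \cW_c$ and $X \neq \emptyset$ be as in Lemma~\ref{lem:peel}.
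Every odd face has an odd cycle on its boundary, this cycle lies in $G[X]$, and faces of different clouds do not meet.
Hence $\nu(G) \ge \nu(G-X) + \sum_j \nu(\cW_j)$.
By Lemma~\ref{lem:peel}, Lemma~\ref{lem:cloud} and induction,
\[ \tau(G) \le 4\nu(G-X) + 2(c-1) + \sum_{j=1}^c \bigl(4\nu(\cW_j) - 2\bigr) \le 4\nu(G) - 2. \qedhere \]
\end{proof}

\begin{corollary}
For a planar graph, one can find in polynomial time an odd cycle packing and an odd cycle transversal that is at most four times as large.
\end{corollary}
\begin{proof}
Compute an embedding~\cite{ChiNAO85} and follow the proofs, using the recursively constructed packings and transversals in place of optimum ones.
In Lemma~\ref{lem:cloud}, the packing consists of one face if all faces meet pairwise, of two disjoint faces if $r = 0$, and otherwise of $F$ and the packings for $\cW_1, \dots, \cW_r$.
In Lemma~\ref{lem:peel}, start with the short pairs given by the claim and drop cycles until a forest remains.
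The proofs in Section~\ref{sec:clouds} exhibit their face and vertices directly.
Both recursions pass to disjoint proper parts of their input, so the total number of calls is polynomial.
\end{proof}

\section{Structural properties of clouds}\label{sec:clouds}

Both remaining proofs use an auxiliary plane graph.
We call its faces \emph{regions} to distinguish them from the faces of $G$.

\lemtwo*
\begin{proof}
If $|\cF| \le 4$, then $\cF$ is a sum of at most two pairs of meeting faces, and~\eqref{eq:sum} applies.
So let $|\cF| > 4$.
We find a set $T$ of at most two vertices such that $\cF$ lies in a single component of $\vf(G)[\cF(G) \cup T]$.

Fix $F \in \cF$ and an inclusion-wise minimal set $S \subseteq V(F)$ that contains a vertex of every face in $\cF$.
If $|S| \le 2$, take $T := S$.
Otherwise pick distinct $v_1, v_2, v_3 \in S$.
By minimality, there are $F_1, F_2, F_3 \in \cF \setminus \{F\}$ with $V(F_i) \cap S = \{v_i\}$.
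For $i < j$ choose $w_{ij} \in V(F_i) \cap V(F_j)$, and note that $w_{ij} \notin S$.
If $F_1, F_2, F_3$ have a common vertex, we choose all three $w_{ij}$ equal to it; otherwise they are necessarily distinct.

Let $K \subseteq \vf(G)$ be the union of the paths $F v_i F_i$ and $F_i w_{ij} F_j$.
Either $K$ consists of three internally disjoint paths from $F$ to $w_{12}$, or it is a subdivision of $K_4$.
In both cases, the regions of $K$ incident with $F$ are bounded by the three cycles $F v_i F_i w_{ij} F_j v_j F$.

Consider any $F' \in \cF \setminus \{F,F_1,F_2,F_3\}$; there is at least one.
It is joined to $F$ through a vertex of $S$, which either is not in $K$ or is one of the vertices $v_i$, of degree two in $K$.
So $F'$ lies in a region incident with $F$, say the one bounded by $C = F v_1 F_1 w_{12} F_2 v_2 F$.
The cycle $C$ separates $F'$ from $F_3$, so a common vertex of these two faces lies on $C$.
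As $v_1, v_2 \notin V(F_3)$, this vertex is $w_{12}$.
Thus $F_1, F_2, F_3$ have a common vertex, all $w_{ij}$ are the same vertex $w$, and $w \in V(F')$.
Since $F'$ was arbitrary, $w$ lies on every face of $\cF \setminus \{F\}$, and we can take $T := \{w, v_1\}$.
\end{proof}

For the last proof we use the reduced conflict graph of~\cite{PuhS25}, versions of which appear in~\cite{KraSS12,Sch24}.
The consequence of Euler's formula that we derive goes back to Lebesgue~\cite{Leb40}, and statements of this kind also underlie~\cite{CheFS12,MaYZ13,PuhS25}.

\lemthree*
\begin{proof}
For each vertex $v$ that lies on $k \ge 2$ faces of $\cW$, consider the star in $\vf(G)$ that joins $v$ to these faces.
Draw a cycle of length $k$ through its leaves, closely around the star.
Together these cycles form a connected loopless plane multigraph on $\cW$, in which each cycle bounds a region.
We \emph{mark} this region if $k \ge 4$.
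As long as some region is bounded by just two parallel edges, delete one of them; the region on its other side keeps its sequence of boundary nodes and its mark, if it has one.
Call the result $R$.
Faces that are adjacent in $R$ meet, and two distinct faces of $\cW$ that meet are adjacent in $R$ or lie on a common marked region.
Since $|\cW| \ge 3$, the boundary walk of every region has length at least $3$.

Give each corner of a region of length $\ell$ the weight $\frac12 - \frac1\ell$.
This is $\frac16$ for a triangle and at least $\frac14$ otherwise.
The total weight is the number of edges minus the number of regions, which is $|\cW| - 2$ by Euler's formula.
So the corners at some node $F$ have total weight less than $1$.
Let $d$ be the degree of $F$ in $R$.
Then $d \le 5$.
If $d = 4$, at least one corner at $F$ belongs to a triangle, and if $d = 5$, at least four do.

Let $F_1, \dots, F_d$ be the other ends of the edges at $F$, in cyclic order and possibly with repetitions.
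Let $\rho_i$ be the region at the corner between the $i$-th and the $(i+1)$-st edge, with indices modulo $d$.
Define \emph{blocks}
\[
 \cB_i := \begin{cases}
  \text{the set of nodes on the boundary of $\rho_i$} & \text{if $\rho_i$ is marked or a triangle,}\\
  \{F, F_i\} & \text{otherwise.}
 \end{cases}
\]
The block $\cB_i$ contains $F$ and $F_i$, and the blocks together cover all faces of $\cW$ that meet $F$.
A block consists either of faces with a common vertex, or of at most three faces that meet pairwise.
So every even subset of a block has a transversal of size at most $1$.

At most three blocks are needed for this cover.
Indeed, if $\rho_i$ is unmarked and $\rho_{i-1}$ is marked or a triangle, then
\[ \cB_i \subseteq \{F, F_i, F_{i+1}\} \subseteq \cB_{i-1} \cup \cB_{i+1}. \]
If $d = 5$, we may assume that $\rho_1, \dots, \rho_4$ are triangles, and we discard $\cB_2$ and $\cB_4$.
If $d = 4$, we may assume that $\rho_1$ is a triangle, and we discard $\cB_i$ for the first $i$ in the sequence $2,3,4,1$ such that $\rho_i$ is unmarked.

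Finally, let $\cF$ be as in the statement.
Split $\cF \setminus \{F\}$ into at most three parts, each contained in a block, and add $F$ to the parts of odd size.
The sum of the resulting even sets agrees with $\cF$ outside $\{F\}$, and so it equals $\cF$, because both sets are even.
Now~\eqref{eq:sum} gives $\tau(\cF) \le 3$.
\end{proof}

\end{document}
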